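\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Sparse spanners with sublogarithmic error\\ in the Cartan graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini has recently asked whether every Cayley graph of polynomial growth has invariant random subgraphs of mean degree close to $2$ which preserve distances up to an additive constant. He proposed the standard graph of the free nilpotent group of rank two and class three as a test case, since there a periodic subgraph with bounded error cannot omit any edge.

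We show that this graph does have invariant subgraphs of mean degree arbitrarily close to $2$ once the error at distance $d$ may be as large as $(\log d)^\alpha$, for any $\alpha>5/9$. In contrast, a periodic subgraph which omits an edge has error at least of order $d^{1/3}$. The case of bounded error is not decided here.
\end{abstract}

\section{Introduction}

An additive spanner of a graph is a spanning subgraph whose metric exceeds the original one by only an additive error. In~\cite{Ben}, Benjamini studies random spanners of Cayley graphs whose laws are invariant under the group. The \textbf{cost} of such a subgraph is half the expected degree of a vertex. This is at least $1$ for a connected spanning subgraph of an infinite Cayley graph.

For virtually Abelian groups and for the standard Heisenberg graph, spanners with bounded error can have cost arbitrarily close to $1$. Section 10 of~\cite{Ben} asks whether this holds for all Cayley graphs of polynomial growth, and singles out the \textbf{Cartan graph} $\C$. This is the Cayley graph, with edges $\{g,ga\}$ and $\{g,gb\}$, of the free nilpotent group $\G$ of class three on generators $a,b$. It has cost $2$. Benjamini shows that its only periodic spanner with bounded error is $\C$ itself. Here `periodic' means invariant under left multiplication by a subgroup of finite index.

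The present paper shows that this rigidity disappears if the error may grow very slowly. Write $d$ for the metric of $\C$ and $d_H$ for that of a subgraph $H$.

\begin{thm}\label{thm:main}
For every $\alpha>5/9$ and $\eps>0$ there are a constant $C$ and an invariant random spanning subgraph $H$ of $\C$, of cost at most $1+\eps$, such that almost surely
\[d_H(g,h)\le d(g,h)+C\big(\log(2+d(g,h))\big)^\alpha\qquad\forall g,h\in\G.\]
\end{thm}

No periodic subgraph comes close to this, as the following quantitative form of Benjamini's result shows.

\begin{thm}\label{thm:per}
If $H\ne\C$ is a periodic spanning subgraph of $\C$, then there are $c>0$ and pairs $g,h$ at arbitrarily large distances such that
\[d_H(g,h)\ge d(g,h)+c\,d(g,h)^{1/3}.\]
\end{thm}

Thus the periodic case is a poor guide to the invariant one. We stress that Theorem~\ref{thm:main} answers Benjamini's question for $\C$ only in this relaxed form. Section~\ref{sec:rem} explains why our construction cannot give a bounded error.

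The difficulty in $\C$ is that a word which follows a straight line in the plane as closely as possible minimizes a second moment, and this moment is a central coordinate of $\G$. A detour from such a word increases the moment. Increases of total size $S$ can be paid for by one closed loop of length about $S^{1/3}$. We will build a separate network at each length scale $T$, adapted to the continued fraction of the slope, on which the moment increases by only $O(B)$. These networks have density $O(B^{-3}\log T)$, with no power of $T$, and this is why logarithmic errors suffice.

To reduce to straight lines, we prove that every element of $\G$ is represented, up to a bounded loss of length, by boundedly many digital straight segments. The model for this is Stoll's theorem for groups of class two~\cite{Sto}, and we use his method of moving runs of letters along linear constraints. Ardentov, Le Donne and Sachkov~\cite{ALS} proved a result of the same kind for the continuous sub-Finsler problem on the Cartan group. The cube-root comparison between moments and length also appears in Bodart's work on the Engel group~\cite{Bod}. Spanners with distance-dependent error in general graphs were studied by Thorup and Zwick~\cite{TZ}. A Euclidean precedent for a logarithmic excess in a sparse network is due to Aldous and Kendall~\cite{AK}.

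\section{Background and first reductions}

Constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless we say otherwise.

\subsection{Coordinates and frames}

We realize the Malcev completion $G$ of $\G$ as the group of piecewise linear plane paths starting at the origin, under concatenation. Two paths are identified if they have the same endpoint $(x,y)$ and the same integrals
\[A=\int y\,dx,\qquad P=\int xy\,dx,\qquad Q=\frac12\int y^2\,dx.\]
In the coordinates $(x,y,A,P,Q)$, a product $gg'$ has endpoint $(x+x',y+y')$, and its other coordinates are
\[A+A'+yx',\quad P+P'+xA'+xyx'+\tfrac12yx'^2,\quad Q+Q'+yA'+\tfrac12y^2x'.\]
The generators $a,b$ are the unit steps to the right and upwards. A clockwise unit square with centre $c$ has $(A,P,Q)=(1,c)$. The centre of $\G$ consists of the points $(0,0,0,P,Q)$ with $P,Q\in\Z$, and we put $\zeta=(0,0,0,0,1)$.

Let $|g|$ be the word length and let $\tau(g)=x+y$. Then $\tau$ is a homomorphism, and $|g|=\tau(g)$ if $g$ is a positive word in $a,b$. Define
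\[\Bx(m,n)=\{|x|\le m,\ |y|\le n,\ |A|\le mn,\ |P|\le m^2n,\ |Q|\le mn^2\}.\]
This contains every word with at most $m$ letters $a^{\pm1}$ and at most $n$ letters $b^{\pm1}$. A product of boundedly many of its elements and their inverses lies in $\Bx(O(m),O(n))$. We also use the standard estimate $|g|\lesssim R$ for $g\in\G\cap\Bx(R,R)$ and $R\ge1$.

A \textbf{frame} is a pair $F$ of elements of $\G$ whose endpoints are the columns of an invertible matrix $\mathsf M$. We write $\det F=|\det\mathsf M|$. There is a unique automorphism $\varphi_F$ of $G$ sending $(a,b)$ to $F$. It acts on the centre by $(\det\mathsf M)\mathsf M$, and its Jacobian is $(\det F)^5$. Hence $\G_F:=\varphi_F(\G)$ has index $(\det F)^5$ in $\G$. We call the elements of $\G_F$ the \textbf{portals} of $F$.

The \textbf{$F$-coordinates} of $g$ are the coordinates of $\varphi_F^{-1}(g)$. We say that $g$ is \textbf{$R$-bounded in $F$} if $\varphi_F^{-1}(g)\in\Bx(R,R)$, and just \textbf{bounded in $F$} if this holds for an absolute $R$. Since $\G$ is cocompact, for every $\rho\in G$ there is a portal $p$ with $\rho^{-1}p$ bounded in $F$. If both entries of $F$ have length $O(T)$, then so does every element of $\G$ which is bounded in $F$.

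Finally, $F'$ is \textbf{close} to $F$ if its entries are bounded in $F$ and $\det F'\asymp\det F$. Then $\varphi_F^{-1}\varphi_{F'}$ lies in a fixed compact set of automorphisms. So closeness is symmetric, and close frames have the same bounded sets, up to a change of constants.

\subsection{Digital segments}

A word in two letters is \textbf{balanced} if, in any two of its factors of equal length, the numbers of occurrences of a letter differ by at most one. A \textbf{digital segment} is a balanced word in one of the four alphabets $\{a^{\pm1},b^{\pm1}\}$ obtained by fixing the two signs.

We need some classical facts, which may be found in~\cite[Chapter 2]{Lot}. Given positive integers $\nu_1,\nu_2,\dots$, the \textbf{standard words} are
\[u_{-1}=b,\qquad u_0=a,\qquad u_{k+1}=u_k^{\nu_{k+1}}u_{k-1}.\]
They converge to an infinite word $\omega$. We put $q_k=|u_k|$ and $\nu_0=1$.
\begin{itemize}
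\item Every balanced word in $a,b$ is a factor of some such $\omega$, after exchanging $a$ and $b$ if necessary. All powers of a standard word are balanced.
\item For each $k\ge0$, the word $\omega$ is obtained by substituting $(u_k,u_{k-1})$ for $(a,b)$ in the word built from $\nu_{k+1},\nu_{k+2},\dots$. This divides $\omega$ into \textbf{level-$k$ blocks}. Their endpoints are the \textbf{level-$k$ cuts}, and a factor between two of these is a \textbf{level-$k$ factor}. A cut of level $k+1$ is also one of level $k$.
\item Two level-$k$ blocks $u_{k-1}$ are separated by at least $\nu_{k+1}$ blocks $u_k$. There is $\lambda_k\in(0,1/\nu_{k+1}]$ such that a level-$k$ factor with $X$ blocks $u_k$ has $\lambda_kX+O(1)$ blocks $u_{k-1}$.
\end{itemize}
By induction, $(u_k,u_{k-1})$ generates $\G$, and at least half the letters of $u_k$ are $a$ when $k\ge0$. The pair $(q_k,q_{k-1})$ determines $k$ and $\nu_1,\dots,\nu_k$, by the Euclidean algorithm.

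\subsection{Reduction to a single segment}

The following is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:seg}
Every $g\in\G$ is a product of $O(1)$ digital segments whose total length is at most $|g|+O(1)$.
\end{prop}

The \textbf{density} of a periodic set of edges is its number of edges per vertex of $\C$. We will deduce Theorem~\ref{thm:main} from the next result.

\begin{thm}\label{thm:net}
For every $\beta>2/3$ and $\eps>0$ there are a constant $C$ and a countable family of periodic edge sets, with densities summing to less than $\eps$, such that the following holds. For each $D\ge2$ put $E=C(\log D)^{(1+\beta)/3}$. Then there is a finite subfamily such that, for every $g\in\G$ and every factor $w$ of length at most $D$ of any word $\omega$, the union of the subfamily contains a path of length at most $|w|+E$ which starts within distance $E$ of $g$ and ends within distance $E$ of $gw$.
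\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:net}]
Choose $\beta$ with $(1+\beta)/3=\alpha$. Take the family of Theorem~\ref{thm:net} for $\eps/16$, together with its images under the eight automorphisms which permute $\{a^{\pm1},b^{\pm1}\}$. The enlarged family serves all digital segments.

We add one more periodic edge set $H_0$. Let $L$ be large and $\G_L=\langle a^L,b^L\rangle$, which has index $L^{10}$. From each point of $\G_L$ include the paths $a^L$ and $b^L$. From each other vertex include the first edge of a shortest path to $\G_L$, chosen equivariantly. This has density at most $1+2L^{-9}\le1+\eps/2$. It is connected and periodic, so $d_{H_0}\le C_Ld$ for some $C_L$.

The profinite completion of $\G$ acts on periodic edge sets. Translate all our sets by one Haar-random element $\xi$ of it, and let $H$ be the union. Its law is invariant and its cost is at most $1+\eps$. On any finite subfamily $\xi$ acts as an element of $\G$, so the conclusion of Theorem~\ref{thm:net} holds for every $\xi$. Given $g,h$, decompose $g^{-1}h$ by Proposition~\ref{prop:seg}, replace each segment by its path, and join these paths to each other and to $g,h$ within $\xi H_0$.
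\end{proof}

\section{Exact steering along a line}

We next show that a surplus of second moment can be spent to reach a prescribed lattice point exactly. Let $\sigma_\lambda$ be the automorphism of $G$ induced by the shear $(x,y)\mapsto(x,y-\lambda x)$ of the plane.

\begin{prop}\label{prop:steer}
For every $R\ge1$ there is $M\ge R$ such that for every $M'\ge M$ there is $\Lambda_0$ with the following property. Let $0\le\lambda\le1$, let $n\ge1$, and let $\kappa$ be a positive integer. Suppose that $g\in\G$ and that $\sigma_\lambda(g)=(X,y,A,P,Q)$ satisfies
\begin{gather*}
X\ge\Lambda_0(1+n/\kappa),\qquad |y|\le Rn,\qquad |A|\le RXn,\qquad |P|\le RX^2n,\\
MXn^2\le Q\le M'Xn^2.
\end{gather*}
Then $g=b^{j_1}a\cdots b^{j_X}a$ with all $j_i\ge-\kappa$. Moreover, the negative $j_i$ sum to $O_{M'}(n)$.
\end{prop}

\begin{proof}
Such a word is determined by its heights $h_i=j_1+\dots+j_i$. Writing $r(x)=h_{\lceil x\rceil}-\lambda x$, its image under $\sigma_\lambda$ has coordinates
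\[\Big(X,\ r(X),\ \int_0^Xr,\ \int_0^Xxr,\ \frac12\int_0^Xr^2\Big).\]
We will match these with those of $\sigma_\lambda(g)$, one at a time. Put
\[K=\lceil C_0\sqrt{M'}\,n\rceil,\qquad t=\lfloor X/20\rfloor,\qquad t_0=300\lceil K/\kappa\rceil,\]
where $C_0$ is a large absolute constant. If $\Lambda_0$ is large, then
\[t_0\le t,\qquad t_0^2\le Xn,\qquad t_0^3\le Xn^2,\]
and both $K$ and the quantities $O(Rn)$ below are at most $\kappa t/4$.

Start from $h_i=0$ for $i\le t_0$ and $h_i=\lfloor\lambda i\rfloor$ for $i>t_0$. This sequence is non-decreasing, and the last three coordinates above are $O(Xn)$, $O(X^2n)$ and $O(Xn^2)$. We will add to it integer functions with increments at most $\kappa$ in size, on disjoint and non-adjacent supports.

The basic function is a \emph{tent} on an interval of $t$ indices. For a height $K'\le\kappa t/4$, the full tent is the minimum of $K'$ and $\kappa$ times the distance to the ends of the interval. It equals $K'$ on at least $t/3$ indices. Build it from zero by raising one entry at a time by $1$, layer by layer and from left to right. Every partial tent obtained in this way has increments at most $\kappa$.

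\emph{The endpoint.} On the last $t$ indices add a ramp of height $O(Rn)$ to obtain the right $y$.

\emph{The coordinate $A$.} The error is an integer of size $O(RXn)$. Remove it by adding or subtracting a partial tent of height $O(Rn)$.

\emph{The coordinate $P$.} The word now differs from $g$ by a central element of $\G$, so the error is an integer, of size $O(RX^2n)$. Write it as $tN_1+N_2$ with $t\le N_2<2t$. Adding $-f$ and $f$ on two consecutive intervals of length $t$ fixes $A$ and changes $P$ by $t\sum f$. So a partial tent of height $O(Rn)$, with a suitable sign, accounts for $tN_1$. Entries $-1$ and $+1$ at distance $N_2$ account for $N_2$.

\emph{The coordinate $Q$.} The current value is non-negative and $O(R^2Xn^2)$. If $M$ is large in terms of $R$, then the deficit is an integer between $4$ and $M'Xn^2$. On four unused consecutive intervals add $(f,-f,-f,f)$, which fixes $A$ and $P$. Let $f$ run through the partial tents of height at most $K$. Before this we had $|r|\le1$ on these intervals, so each raise changes $Q$ by at most $10K$. The full tent would increase $Q$ by at least $\frac23tK^2-4tK$, which exceeds $M'Xn^2$. So we can stop with a deficit in $[4,14K]$.

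We finish on the first $t_0$ indices, where $h=0$. If the deficit is odd, put $+1$ in positions $1,9,11$ and $-1$ in positions $3,5,13$. This fixes $A,P$ and adds $3$ to $Q$. The deficit is now $2N$ with $0\le N\le7K$. Write $N$ as a sum of at most $1+7K/\kappa$ integers not exceeding $\kappa$, and each of those as a sum of four squares. For each square $j^2$ insert the pattern $(j,0,-j,0,-j,0,j,0)$, which fixes $A,P$ and adds $2j^2$ to $Q$. These patterns fit within the first $t_0$ indices.

The functions that we added have total variation $O(K+Rn)$, which gives the last assertion.
\end{proof}

We will apply this in the coordinates given by two consecutive standard words.

\begin{cor}\label{cor:step}
Given the constants implicit in the hypotheses below, there are positive integers $\Lambda$, $s_0$ and $R_1$ with the following property. Let $B,m,n$ be positive integers, let $(U,V)=(u_k,u_{k-1})$ with $k\ge0$, and suppose that
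\begin{equation}\label{eq:shape}
mn^2\asymp Bq_k,\qquad 1/\nu_{k+1}\lesssim n/m\lesssim\nu_k.
\end{equation}
Let $w$ be a level-$k$ factor with between $\Lambda m$ and $3\Lambda m$ blocks $U$, let $o,o'\in\G$ be bounded in $F=(U^m,V^n)$, and put
\[g=o^{-1}w\,o'\zeta^{s_0B}.\]
Then:
\begin{enumerate}
\item[(i)] $g$ is $R_1$-bounded in $F$;
\item[(ii)] $|g|=\tau(g)$ if $k\ge1$, and $|g|\le\tau(g)+O(n)$ if $k=0$;
\item[(iii)] if $k\ge1$ and $g\in\langle U,V^\ell\rangle$, where $\ell$ divides $n$ and $\ell\le\nu_k$, then $g$ is a product of elements $V^{\ell j}U$ with $\ell j\ge-\nu_k$.
\end{enumerate}
Here $\Lambda$ may be taken as large as we please, and the constant in (ii) depends only on the given constants.
\end{cor}

\begin{proof}
Use $(U,V)$-coordinates and apply $\sigma_\lambda$ with $\lambda=\lambda_k$. If $w$ has $X_0$ blocks $U$, then its image lies in $\Bx(X_0,O(1))$. Since $\lambda m\lesssim n$, the images of $o$ and $o'$ lie in $\Bx(O(m),O(n))$. For large $\Lambda$, the image of $o^{-1}wo'$ therefore has first coordinate $X=X_0+O(m)\asymp\Lambda m$, and lies in $\Bx(X,O(n))$. The constants here do not depend on $\Lambda$.

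Let $x_U,x_V$ be the numbers of letters $a$ in $U,V$. Then $x_U\asymp q_k$ and $x_V\le x_U/\nu_k$. By the formula for the action on the centre, the image of $\zeta$ has
\[(P,Q)=(-x_V,\ x_U+\lambda x_V).\]
Take $s_0=M_1\Lambda$. By~\eqref{eq:shape}, the factor $\zeta^{s_0B}$ adds to $Q$ a positive amount comparable to $M_1Xn^2$. It adds to $P$ an amount $O(M_1Xn^2/\nu_k)=O(M_1Xmn)$, which is at most $X^2n$ if $\Lambda$ is large compared with $M_1$.

So the hypotheses of Proposition~\ref{prop:steer} hold with $\kappa=\nu_k$, provided we choose the constants in the order $R$, $M$, $M_1$, $M'$, $\Lambda$. The same estimates give (i).

Thus $g$ is a product of elements $V^jU$ with $j\ge-\nu_k$. For $k\ge1$ each of these equals the positive word $V^{j+\nu_k}u_{k-2}$. For $k=0$ the product contains $O(n)$ letters $b^{-1}$. This proves (ii).

For (iii), use $(U,V^\ell)$-coordinates instead. The same estimates hold with $\lambda/\ell$ and $n/\ell$ in place of $\lambda$ and $n$, and we take $\kappa=\lfloor\nu_k/\ell\rfloor$.
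\end{proof}

\section{Completion of the construction}

It remains to prove Theorem~\ref{thm:net}. Let $B\ge8$ be a power of $8$, to be chosen in terms of $D$ at the end. A \textbf{scale} is a number $T=2^{i/2}\ge B^{1/3}$ with $i\in\Z$.

\subsection{The frames}

Fix $\omega$. For a scale $T$, put $Y=T^{3/2}B^{-1/2}\ge1$, and define its \textbf{level} $k\ge0$ by
\[q_{k-1}q_k\le Y<q_kq_{k+1}.\]
Call $T$ \textbf{regular} if $q_k\le T\le Bq_k^2$. In that case set
\[m=\lfloor T/q_k\rfloor,\qquad n=\lfloor q_k\sqrt{B/T}\rfloor,\qquad F(T)=(u_k^m,u_{k-1}^n).\]
Both $m$ and $n$ are positive, and $n/m\asymp q_k^2/Y$. It follows that~\eqref{eq:shape} holds, that the entries of $F(T)$ have length $O(T)$, and that
\begin{equation}\label{eq:det}
\det F(T)\asymp\sqrt{BT}.
\end{equation}
The first scale $T_0=B^{1/3}$ is regular, of level $0$.

\begin{lem}
If $T$ and $\sqrt2\,T$ are both regular, then their frames are close.
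\end{lem}

\begin{proof}
In passing from $T$ to $\sqrt2\,T$, the number $Y$ grows by a factor less than $2$, while $q_{k+2}\ge2q_k$. So the level rises by at most one, and the claim is clear if it stays the same. Otherwise $q_kq_{k+1}\asymp Y$. The new exponents then satisfy $m'\asymp n$ and $n'\asymp m$, and also $\nu_{k+1}\asymp m/n$. Hence $u_{k+1}^{m'}$ and $u_k^{n'}$ are words with $O(m)$ letters $u_k$ and $O(n)$ letters $u_{k-1}$. The determinants are comparable by~\eqref{eq:det}.
\end{proof}

Large partial quotients need separate treatment. Call an interval $(Bq_k^2,q_{k+1})$ a \textbf{gap} if it contains a scale. A scale in this interval has level $k$ or $k+1$, and is not regular in either case. Conversely, let $T$ have level $k$. If $T>Bq_k^2$ then $q_{k+1}>Y/q_k>T$, and if $T<q_k$ then $q_{k-1}\le Y/q_k<\sqrt{T/B}$. So the irregular scales are exactly those in gaps.

Consider the gap $(Bq_k^2,q_{k+1})$, and write
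\[u=u_k,\quad v=u_{k-1},\quad\nu=\nu_{k+1},\quad U=u^\nu v,\quad\ell=Bq_k.\]
Then $\nu\ge\ell$. The scales $T_-$ and $T_+$ immediately before and after the gap are regular, of levels $k$ and $k+1$. Their frames are
\[F(T_-)=(u^m,v)\ \hbox{ with }m\asymp\ell,\qquad F(T_+)=(U,u^n)\ \hbox{ with }n\asymp\sqrt{Bq_{k+1}}.\]
Let $r\in[0,\ell)$ be the residue of $\nu$ modulo $\ell$, and let $n_+$ be the least multiple of $\ell$ which is at least $\sqrt{Bq_{k+1}}$. Define
\[F_-=(u^\ell,u^rv),\qquad F_+=(U,u^{n_+}).\]
Then $F_\pm$ is close to $F(T_\pm)$, and $F_+$ satisfies~\eqref{eq:shape}. Also
\begin{equation}\label{eq:sub}
\G_{F_+}\subseteq\G_{F_-}=\langle U,u^\ell\rangle.
\end{equation}

The frames $F_-$ and $F_+$ are not close in general, but they are related as follows.

\begin{lem}\label{lem:flat}
If $o\in\G$ is bounded in $F_-$ and its $(u,v)$-coordinate $y$ is zero, then $o$ is bounded in $F_+$.
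\end{lem}

\begin{proof}
Write $o=u^iz^jc$, where $z=vuv^{-1}u^{-1}$ and $c$ is central. Then $i,j=O(\ell)$, and $c$ has $(u,v)$-coordinates $(P,Q)=(O(\ell^2),O(\ell))$.

Now use $(U,u)$-coordinates. Since $v=u^{-\nu}U$, the element $z$ is a unit square with centre $(\frac12,\frac12-\nu)$. So $z^j$ has $(A,P,Q)=(O(\ell),O(\ell),O(\ell\nu))$. The formula for the action on the centre shows that $c$ has $(P,Q)=(O(\ell),O(\ell\nu))$. Since $\ell\le n_+$ and $\ell\nu\asymp n_+^2$, all three factors lie in $\Bx(O(1),O(n_+))$.
\end{proof}

\subsection{The network and its density}

For all words $\omega$, declare the following pairs of frames to be \textbf{linked}:
\begin{itemize}
\item at a regular scale $T$, the pair $F(T),F(T)$, and also the pair $F(T/\sqrt2),F(T)$ if $T/\sqrt2$ is a regular scale;
\item at a scale $T_-$, the pairs $F(T_-),F_-$ and $F_-,F_-$;
\item at a scale $T_+$, the pair $F_+,F(T_+)$.
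\end{itemize}
Linked frames are close. For each linked pair $F,F'$, include a geodesic between $p\in\G_F$ and $p'\in\G_{F'}$ whenever $p^{-1}p'$ is $R_2$-bounded in $F$. Here $R_2$ is a large absolute constant. We choose it so that this condition holds whenever $p^{-1}p'$ or its inverse is $R_1$-bounded in a frame close to $F$. The word labelling the geodesic is to depend only on $p^{-1}p'$, so the resulting edge set is periodic.

\begin{lem}\label{lem:dens}
For given $B$ and $T$, these edge sets have total density $O(B^{-3}\log T)$.
\end{lem}

\begin{proof}
For one pair, each portal $p$ is joined to $O(1)$ portals $p'$, by paths of length $O(T)$. By~\eqref{eq:det}, the density is $O(T(BT)^{-5/2})$.

A pair of the first or third kind is determined, up to $O(1)$ choices, by $(q_k,q_{k-1})$ for the level $k$ of $T$. These are two integers with product at most $Y$, so there are $O(Y\log2Y)$ such pairs. A pair of the second kind is determined by $(q_k,q_{k-1},r)$, where $q_k\asymp\sqrt{T/B}$ and $r<Bq_k$. This gives $O(Y)$ pairs. Finally, $YT(BT)^{-5/2}=B^{-3}$.
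\end{proof}

Our family consists of these sets for all $B$ and $T$ with $B\ge B_0(\log_2T)^\beta$. Summing first over the powers $B$ of $8$, its total density is
\[O\Big(B_0^{-3}\sum_{i\ge1}i^{1-3\beta}\Big).\]
Since $\beta>2/3$, this is less than $\eps$ for large $B_0$. We call the union of the family the \textbf{network}.

\subsection{Following a factor}

Fix $B$ and $\omega$, and put $s=s_0B$. In this subsection we assume that the sets of all the scales mentioned belong to the network.

\begin{dfn}
A factor $w$ of $\omega$ is \textbf{passable} from $F$ to $F'$ in $j$ steps if the following holds. Whenever $\rho\in\G$, $p\in\G_F$ and $p'\in\G_{F'}$ are such that
\[\rho^{-1}p\ \hbox{is $R_0$-bounded in }F,\qquad(\rho w\zeta^{js})^{-1}p'\ \hbox{is $R_0$-bounded in }F',\]
the network contains a path from $p$ to $p'$ of length $\tau(p^{-1}p')$. We allow an excess length $O(B^{1/3})$ for each step made at level $0$.
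\end{dfn}

We refer to the two displayed elements as the \textbf{offsets} of the portals. The absolute constant $R_0$ is large enough that portals with such offsets always exist, and that the particular portals selected below qualify. Neither it nor the constants in the definition of closeness depend on $\Lambda$, $s_0$ or $R_1$. So those three may be supplied afterwards by Corollary~\ref{cor:step}.

By choosing an intermediate portal, we see that passable factors may be concatenated, and that the numbers of steps add. The basic example comes from parts (i) and (ii) of Corollary~\ref{cor:step}, and the bound $n\le B^{1/3}$ at level $0$:
\begin{itemize}
\item[$(*)$] Let $T$ be regular, with level $k$ and first exponent $m$. A level-$k$ factor with between $\Lambda m$ and $3\Lambda m$ blocks $u_k$ is passable in one step, in either direction, between any two linked frames close to $F(T)$.
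\end{itemize}

The next two lemmas concern a gap, and use the notation introduced for it. In particular, $F(T_-)=(u^m,v)$.

\begin{lem}\label{lem:run}
A level-$k$ factor with at least $\Lambda m$ blocks $u$ and at most $N$ blocks $v$ is passable from $F(T_-)$ to itself in $O(N+1)$ steps.
\end{lem}

\begin{proof}
We first show that a factor $u^J$ with $J\ge3\Lambda m$ is passable in three steps. Work in $(u,v)$-coordinates. Given the starting point $\rho$, put
\[\rho_1=\rho u^{\Lambda m}\zeta^s,\qquad\rho_2=\rho u^{J-\Lambda m}\zeta^{2s}.\]
Choose portals $p_i=\rho_io_i$ whose offsets $o_i$ are bounded, have $y=0$, and have $A$-coordinates
\[A_1\in[m,2m],\qquad A_2\in[-2m,-m].\]
This is achieved by multiplying a nearby portal on the right by bounded powers of $v$ and of $vu^mv^{-1}u^{-m}$. By $(*)$, the first and last $\Lambda m$ blocks take us to $p_1$ and from $p_2$. It remains to connect these two portals.

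Let $\eta=(0,0,0,1,0)$. For $j,j'\ge0$ the multiplication law gives
\[p_1u^{jm}=\rho_1u^{jm}\,o_1\,\eta^{-jmA_1},\qquad p_2u^{-j'm}=\rho_2u^{-j'm}\,o_2\,\eta^{j'mA_2}.\]
The network contains geodesics from $p_1$ to the first of these portals, and from the second to $p_2$. Fix $j+j'=\lfloor J/m\rfloor-3\Lambda$. As $j$ increases from $0$ to this value, $jA_1+j'A_2$ goes from non-positive to non-negative, in increments of at most $4m$. So we may choose $j$ for which the two powers of $\eta$ differ by $O(m^2)$. Absorbing the first power into the reference point, both portals have bounded offsets. The number of blocks between them lies in $[\Lambda m,(\Lambda+1)m)$, so $(*)$ connects them.

For a general factor, consider each maximal run of at least $5\Lambda m$ blocks $u$. Treat all of it except the first and last $\Lambda m$ blocks as above. Each remaining piece has at least $\Lambda m$ blocks $u$, and together they have $O((N+1)\Lambda m)$. Subdivide them and apply $(*)$.
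\end{proof}

\begin{lem}\label{lem:cross}
Let $w_1$ be a level-$k$ factor with $\Lambda m$ blocks $u$, and let $w_2$ be an adjacent level-$(k+1)$ factor with $\Lambda$ blocks $U$. If $w_1$ comes first, then $w_1w_2$ is passable from $F(T_-)$ to $F_+$ in two steps. If $w_2$ comes first, then $w_2w_1$ is passable from $F_+$ to $F(T_-)$ in two steps.
\end{lem}

\begin{proof}
At the junction choose a portal of $F_-$ whose offset is bounded and has $(u,v)$-coordinate $y=0$. This is achieved by multiplying a nearby portal by a bounded power of $u^rv$. The factor $w_1$ is then handled by $(*)$.

By Lemma~\ref{lem:flat}, both offsets at the ends of $w_2$ are bounded in $F_+$. By~\eqref{eq:sub}, both portals lie in $\langle U,u^\ell\rangle$. So Corollary~\ref{cor:step}(iii) applies at level $k+1$. It writes the quotient of the portals as a product of elements
\[u^{\ell j}U=(u^\ell)^{j+(\nu-r)/\ell}\,u^rv,\qquad j+(\nu-r)/\ell\ge0.\]
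This is a positive word in the entries of $F_-$. Since $F_-$ is linked to itself, the network contains a geodesic for each of its letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Let $B\ge8$ be the least power of $8$ which is at least $B_0(\log_2D)^\beta$. We use only this $B$ and scales $T\le D$, which gives a finite subfamily.

Begin at the start of $w$ with the frame $F(T_0)$, and ascend through the regular scales. Suppose that we have reached $F(T)$, at a cut of the level of $T$.
\begin{itemize}
\item If $T'=\sqrt2\,T$ is regular, use $(*)$ to pass to $F(T')$, ending at a cut of the level of $T'$. This is possible for large $\Lambda$, because those cuts are at most $T'$ letters apart.
\item Otherwise $T=T_-$ for some gap. Take the first level-$(k+1)$ cut that lies at least $2\Lambda m$ blocks $u$ ahead. There are $O(1)$ blocks $v$ before it. Use Lemma~\ref{lem:run} until $\Lambda m$ blocks $u$ remain before this cut. Then use Lemma~\ref{lem:cross} to pass to $F_+$, and $(*)$ to pass to $F(T_+)$.
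\end{itemize}
Each stage takes $O(1)$ steps, and uses a number of letters at most a constant times the scale that it reaches. So reaching $F(T)$ uses $O(T)$ letters and $O(\log T)$ steps. Working backwards from the end of $w$ in the same way, we find a suffix of length $O(T)$ which is passable from $F(T)$ to $F(T_0)$ in $O(\log T)$ steps.

Let $T^*$ be the largest regular scale not exceeding $|w|/C_1$, for a large absolute constant $C_1$. If there is none then $|w|\lesssim B^{1/3}$, and the trivial path at $g$ suffices. Otherwise, remove the prefix and suffix just constructed for $T=T^*$. Let $k$ and $m$ be the level and first exponent of $T^*$. What remains is a level-$k$ factor with at least $\Lambda m$ blocks $u_k$.

If $\sqrt2\,T^*$ is regular then $|w|\lesssim T^*$, and this factor is passable in $O(1)$ steps by $(*)$. If not, then $T^*=T_-$ for a gap and $|w|\lesssim T_+\lesssim q_{k+1}$. In that case the factor has $O(1)$ blocks $v$, and Lemma~\ref{lem:run} applies.

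Thus $w$ is passable from $F(T_0)$ to itself in $j=O(\log D)$ steps. Only $O(\log B)$ of these are at level $0$, since the regular scales of that level are at most $B$. Choose portals $p,p'$ of $F(T_0)$ within distance $O(B^{1/3})$ of $g$ and $gw\zeta^{js}$, with bounded offsets. The network joins them by a path of length
\[\tau(p^{-1}p')+O(B^{1/3}\log B)=|w|+O(B^{1/3}\log B).\]
Finally, $|\zeta^{js}|\lesssim(B\log D)^{1/3}$. All of these errors are at most a constant, depending on $B_0$ and $\beta$, times $(\log D)^{(1+\beta)/3}$.
\end{proof}

\section{Periodic subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Constants in this proof may depend on $H$. Let $\G'$ be a proper normal subgroup of finite index $\nu$ which preserves $H$. By symmetry, we may assume that $H$ omits an $a$-edge.

Take all the $\nu_k$ equal to $\nu$. Then, modulo $\G'$, the standard words are alternately $a$ and $b$. By induction, $u_{k+1}$ has among its prefixes all the words
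\[u_k^{j_k}\cdots u_0^{j_0}\,a,\qquad0\le j_i<\nu.\]
For large $k$, the products $u_k^{j_k}\cdots u_0^{j_0}$ cover $\G/\G'$. So there is a standard word $u$ which labels no path in $H$.

Let $u$ have $p$ letters $a$ and $q$ letters $b$, which are coprime numbers. Put $\psi=qx-py$. On the vertices of the balanced path $u^N$, the function $\psi$ takes its values in a set $W$ of $p+q$ consecutive integers. Let $\psi_0$ be the midpoint of $W$. For $j\in\Z$ let $\bar\jmath\in W$ be congruent to $j$ modulo $p+q$, and put
\[c(j)=(j-\psi_0)^2-(\bar\jmath-\psi_0)^2.\]
This vanishes on $W$, and elsewhere it is positive and comparable to $(j-\psi_0)^2$.

Give each step of a path the average of $c(\psi)$ at its ends as a weight. Count this positively for the forward steps $a,b$ and negatively for the backward steps $a^{-1},b^{-1}$. The total depends only on the element of $\G$ that the path represents. Indeed, the first term of $c$ contributes $\int(\psi-\psi_0)^2\,d(x+y)$ plus a linear function of the endpoint. The second term depends only on $x+y$ modulo $p+q$, so its contribution is determined by the endpoint.

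Now take a path in $H$ from the identity to $u^N$, and suppose that it has $e$ backward steps. Its length is $|u^N|+2e$, and its forward and backward steps have equal total weights. Let $L$ be the maximum of $|\psi-\psi_0|$ along it. The backward steps weigh $O(eL^2)$ in all. If $L$ is large, then there are at least a constant times $L$ steps of weight comparable to $L^2$, and all but $e$ of these are forward. Hence $L\lesssim e+1$.

It follows that all but $O((e+1)^3)$ steps are forward steps with both ends in $W$. From each value in $W$ there is just one such step, so any $2(p+q)$ consecutive steps of this kind contain the word $u$. That is impossible in $H$. Therefore $N\lesssim(e+1)^3$, as required.
\end{proof}

\section{Remaining issues}\label{sec:rem}

The construction cannot give a bounded error. Our density bound for a scale at which we spend moment $B$ is no better than $B^{-3}$, and the amounts spent and their inverse cubes cannot both be summable. This is a limitation of the method and not a lower bound, because networks for different slopes or scales might be made to share edges. There is also no reason to think that the exponent $5/9$ is the best possible.

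\begin{ques}
What is the slowest-growing error that is compatible with cost arbitrarily close to $1$ in $\C$?
\end{ques}

Our argument uses the standard generators, both through continued fractions and in Proposition~\ref{prop:seg}.

\begin{ques}
Does every Cayley graph of polynomial growth have invariant spanners of cost arbitrarily close to $1$ and polylogarithmic error?
\end{ques}

\appendix
\section{Decomposition into digital segments}\label{app}

We prove Proposition~\ref{prop:seg} by deforming a geodesic through paths with real corners, and then rounding.

A \textbf{cell} is a unit square with integer corners. Put $[t]=\lfloor t\rfloor+\frac12$ and $\Phi(t)=\int_0^t[r]\,dr$. The function $\Phi$ is convex and piecewise linear, and equals $t^2/2$ at integers. For a path made of finitely many horizontal and vertical sides, define
\[\mathcal M=\int\big(y,\ [x]y,\ \Phi(y)\big)\,dx.\]
On lattice paths this is $(A,P,Q)$, and we keep those names for its components. For two paths with the same endpoints, the difference in $\mathcal M$ is the integral of $(1,[x],[y])$ against the clockwise winding number of the loop that they form. So a cell with centre $c$ contributes a multiple of $(1,c)$. Call the paths \textbf{equivalent} if this difference is zero. This notion is preserved by the symmetries of $\Z^2$.

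\begin{lem}\label{lem:int}
Let $c_1,\dots,c_N$ be an arithmetic progression of centres of cells, and let $t_i\in[0,1]$. Then $\sum t_i(1,c_i)=\sum t_i'(1,c_i)$, where $t_i'$ is the length of $J\cap[i-1,i]$ for some real interval $J\subseteq[0,N]$.
\end{lem}

\begin{proof}
Slide an interval of length $\sum t_i$ from one end of $[0,N]$ to the other. Then $\sum it_i'$ moves continuously from the least to the greatest value possible for this total.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seg}]
\emph{Step 1: boundedly many reversals.} Among the paths of length at most $|g|$ which are equivalent to a word for $g$, take one with the fewest sides. Suppose that, apart from its first and last sides, it has four rightward and four leftward sides.

Raising one of these changes $A$, $P$ and the length linearly, for as long as no vertical side shrinks to a point. It changes $Q$ by a convex function of the displacement for a rightward side, and by a concave one for a leftward side. Choose a non-zero vector of displacements of the four rightward sides which preserves $A$, $P$ and the length. Applying $t$ times this vector changes $Q$ by a convex function $Q_1(t)$, which tends to $+\infty$ in both directions. After a change of sign, $Q_1$ is non-decreasing for $t\ge0$. In the same way, the leftward sides give a function $Q_2(t')$ which is non-increasing for $t'\ge0$ and tends to $-\infty$.

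Move continuously to infinity along $Q_1(t)+Q_2(t')=0$, starting from the origin. The length is constant until a vertical side vanishes. That must happen, since the heights become unbounded. We then have an equivalent path which is no longer and has fewer sides, a contradiction.

So all but five horizontal sides have the same direction. The same argument applies to the vertical sides. Hence the path consists of $O(1)$ monotone pieces.

\emph{Step 2: straightening a monotone piece.} By symmetry, we may assume that the piece is the graph of a non-decreasing step function $h$, completed by vertical sides. Vary the sizes of its jumps, including those at the two ends, while keeping them non-negative and fixing their sum, $\int h$ and $\int[x]h$. This defines a polytope whose vertices have at most three non-zero jumps. By convexity, some vertex $h^*$ satisfies $\int\Phi(h^*)\ge\int\Phi(h)$. Put $h_t=(1-t)h+th^*$.

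Let $I$ be one of the at most four intervals on which $h^*$ is constant. Minimize $\int_I\Phi(f)$ over the functions $f$ on $I$ which
\begin{itemize}
\item are constant on each set $I\cap(i,i+1)$ with $i\in\Z$;
\item take values between the infimum and supremum of $h_t$ on $I$;
\item satisfy $\int_If=\int_Ih_t$ and $\int_I[x]f=\int_I[x]h_t$.
\end{itemize}
Averaging $h_t$ over the columns gives a feasible $f$. Let $\mu(t)$ be the sum of the minima over all $I$. The constraints are jointly linear in $f$ and $t$. So $\mu$ is convex, and it is lower semicontinuous by compactness. Hence it is continuous on $[0,1]$. Jensen's inequality gives $\mu(0)\le\int\Phi(h)$, and $\mu(1)=\int\Phi(h^*)$. So for some $t$ the minimizers together form a path equivalent to our piece.

By linear programming duality, on each $I$ there are $\theta,\phi$ such that $f(x)$ minimizes $\Phi(y)-(\theta[x]+\phi)y$ over the allowed range of $y$. Thus $f(x)$ is the integer nearest to $\theta[x]+\phi$, truncated to that range. In the case of a tie, $f$ may fill any fraction of the cell whose centre lies on the line $y=\theta x+\phi$. There are three cases.

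If $\theta<0$, then $f$ is non-increasing. Its covariance with $[x]$ equals that of $h_t$, which is non-negative, so $f$ is constant.

If $\theta=0$, then $f$ is constant or takes its values within one row of cells. In the latter case, apply Lemma~\ref{lem:int} to the cells of that row over the full columns of $I$. This gives an equivalent path with $O(1)$ sides, inside the same row.

If $\theta>0$, then $f$ is non-decreasing, however the ties are filled. The tied cells which lie entirely over $I$ and within the allowed range form an arithmetic progression, and only $O(1)$ other tied cells matter. Refill the progression by Lemma~\ref{lem:int}. Apart from $O(1)$ columns and the two truncated ends, $f$ is now obtained on each of $O(1)$ intervals by rounding $\theta[x]+\phi$ with a fixed rule for ties. The vertices of such a lattice path have $y-\theta x$ in a half-open interval of length $1+\theta$, so it is a digital segment.

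The allowed ranges of successive intervals $I$ are in increasing order, so these changes add only $O(1)$ to the length. After treating all the monotone pieces, we have a path equivalent to $g$, of length at most $|g|+O(1)$. It consists of $O(1)$ digital segments and $O(1)$ further sides.

\emph{Step 3: rounding.} Round down the coordinates of all its corners. This gives a lattice path made of $O(1)$ digital segments, and adds $O(1)$ to the length. Apart from $O(1)$ cells, the change in $\mathcal M$ comes from the strips between the further sides and their rounded versions. Each strip fills a constant fraction of the cells in a row or column. By Lemma~\ref{lem:int} it may be replaced by an interval of whole cells and at most two partial ones. Restore the whole cells by pushing the corresponding part of the rounded side out by one unit.

We obtain a word $w$ made of $O(1)$ digital segments, of length at most $|g|+O(1)$, with the same endpoint as $g$. It satisfies
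\[\mathcal M(g)-\mathcal M(w)=\sum_it_i(1,c_i),\]
where there are $O(1)$ terms, $t_i=O(1)$, and each $c_i$ is within distance $O(1)$ of the path $w$.

\emph{Step 4: the last correction.} The number $\sum t_i$ is an integer. Inserting that many signed unit squares at the origin leaves a central discrepancy. Up to a bounded error, this is a combination, with bounded coefficients, of the displacements of $O(1)$ digital segments contained in $w$.

For $0\le t\le1$, the multiple by $t$ of such a displacement is within $O(1)$ of the difference between two vertices of the segment. Inserting oppositely oriented unit squares at those vertices changes $(P,Q)$ by that difference, with either sign, and fixes $A$. After $O(1)$ such insertions, the discrepancy is a bounded central element of $\G$, which we append. Altogether we have inserted $O(1)$ letters, and the result is a word for $g$ of the required form.
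\end{proof}

\end{document}
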